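\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{frobconjecture*}{Markoff Injectivity Conjecture}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}

\renewcommand\a{\mathtt{0}}
\renewcommand\b{\mathtt{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Injectivity of deformed Markoff maps]
{Injectivity of deformed Markoff maps:\\ the conjecture of Schmutz Schaller\\ and numerical values of $q$}
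\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Markoff number, simple length spectrum, trace field, Christoffel word, $q$-analog}
\subjclass[2020]{Primary 11J06; Secondary 57K20, 11F06, 68R15, 05A30}

\begin{abstract}
Schmutz Schaller extended the Markoff injectivity conjecture by predicting that a once-punctured hyperbolic torus has at most six simple closed geodesics of any given length. We show that if three simple closed geodesics have the same length, then the traces of the torus are algebraic integers and every real embedding of its trace field fixes their squares. Therefore the conjecture of Schmutz Schaller holds, with two in place of six, for every torus having a non-integral trace, and for every torus with totally real trace field other than the four arithmetic ones. The proof uses that the length ratios of any three simple closed geodesics are global coordinates on Teichm\"uller space. We also show that the $q$-analog $w\mapsto\mu_q(w)_{12}$ of the Markoff map is injective on Christoffel words when $q$ is a positive real number that is not an algebraic integer, and when $q$ is a root of unity of order at least six. The classical conjecture remains open.
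\end{abstract}

\maketitle

\section{Introduction}

The Markoff numbers $1,2,5,13,29,34,\dots$ are the coordinates of the positive integer solutions of
\[
x^2+y^2+z^2=3xyz.
\]
These solutions form a tree in which two neighbors differ in one coordinate. In 1913, Frobenius \cite{Fro} asked whether the largest coordinate of a solution determines the other two. The history of this open problem is told in \cite{Aig}.

The tree can be labeled by words. We call $(\a,\b)$ a \emph{Christoffel pair}, and whenever $(u,v)$ is a Christoffel pair, so are $(u,uv)$ and $(uv,v)$. The words occurring in these pairs are the \emph{Christoffel words}. Let $\mu:\{\a,\b\}^*\to\SL_2(\Z)$ be the morphism given by
\[
\mu(\a)=\begin{pmatrix}2&1\\1&1\end{pmatrix}
\quad\text{and}\quad
\mu(\b)=\begin{pmatrix}5&2\\2&1\end{pmatrix}.
\]
As $w$ runs through the Christoffel words, the entry $\mu(w)_{12}$ runs through the Markoff numbers, and the question of Frobenius takes the following form \cite[\S3.3]{Reu}.

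\begin{frobconjecture*}
Distinct Christoffel words $w$ give distinct integers $\mu(w)_{12}$.
\end{frobconjecture*}

This conjecture belongs to two continuous families of problems, one geometric and one combinatorial.

\subsection{Punctured tori}

Let $X$ be a complete hyperbolic once-punctured torus of finite area. The \emph{traces} of $X$ are the numbers $2\cosh(\ell/2)$, where $\ell$ is the length of a simple closed geodesic. They generate the \emph{trace field} $K_X\subset\R$. Three simple closed geodesics that meet pairwise once have traces satisfying
\begin{equation}\label{eq:cubic}
x^2+y^2+z^2=xyz,
\end{equation}
and each positive real solution of \eqref{eq:cubic} defines a torus. The solution $(3,3,3)$ defines the modular torus, whose traces are three times the Markoff numbers \cite{Coh}.

The \emph{multiplicity} of $X$ is the supremum over $\ell$ of the number of unoriented simple closed geodesics of length $\ell$. Because of its symmetries, the modular torus has multiplicity at least $6$, and equality is equivalent to the Markoff Injectivity Conjecture.

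\begin{conjecture}[Schmutz Schaller \cite{Sch}]\label{conj:SS}
Every once-punctured hyperbolic torus has multiplicity at most $6$.
\end{conjecture}

The best bound known for a given torus is due to Doan, Li and Nguyen \cite{DLN}: there are $O_X((\log\ell)^2)$ simple closed geodesics of length $\ell$. McShane and Parlier \cite{MP} proved that a Baire generic torus has multiplicity $1$, and that the tori on which two given geodesics have equal length form a curve. One can deduce from their description of these curves that only countably many tori have multiplicity at least $3$, but this says nothing about any particular torus with algebraic traces. Triple coincidences are in fact dense among one-holed tori \cite{DV}. We know of no torus with algebraic traces whose multiplicity had been shown to be finite; see \cite{GMS} for a recent discussion.

\subsection{$q$-analogs}

Leclere and Morier-Genoud \cite{LM} deformed $\mu$ into the morphism $\mu_q$ given by
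\[
\mu_q(\a)=\begin{pmatrix}q+q^2&1\\q&1\end{pmatrix}
\quad\text{and}\quad
\mu_q(\b)=\begin{pmatrix}q+2q^2+q^3+q^4&1+q\\q+q^2&1\end{pmatrix}.
\]
Writing $d(w)=|w|_\a+2|w|_\b$, we obtain two $q$-analogs of the Markoff number of $w$:
\[
P_w(q)=\mu_q(w)_{12}
\qquad\text{and}\qquad
m_w(q)=\frac{q^{-d(w)}\tr\mu_q(w)}{q+1+q^{-1}}.
\]
The second one is a Laurent polynomial invariant under $q\mapsto q^{-1}$, studied in \cite{Kog,EJMO}.

Labb\'e and Lapointe \cite{LL} proved that $w\mapsto P_w(\gamma)$ is injective on the language of a fixed balanced sequence for every $\gamma>0$. They also observed that it is not injective on Christoffel words for some $\gamma>0$. With Steiner \cite{LLS}, they proved that it is injective on Christoffel words when $\gamma=e^{i\pi/3}$, so that the polynomials $P_w$ are distinct. This leaves the problem of finding the other numbers $\gamma$ at which the injectivity conjecture is true.

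\subsection{Main results}

We show that a coincidence, in either family, imposes strong arithmetic conditions on the parameter.

\begin{maintheorem}\label{thm:tori}
Let $X$ be a once-punctured hyperbolic torus having three distinct simple closed geodesics of the same length. Then
\begin{enumerate}[\rm(i)]
\item all traces of $X$ are algebraic integers;
\item every field embedding $K_X\to\R$ fixes the square of every trace of $X$.
\end{enumerate}
\end{maintheorem}

Up to isometry, there are four arithmetic once-punctured tori \cite{Tak}. They are defined by the solutions of \eqref{eq:cubic} with
\begin{equation}\label{eq:four}
(x^2,y^2,z^2)\in\{(9,9,9),\ (8,8,16),\ (6,12,18),\ (5,20,25)\}.
\end{equation}

\begin{maincorollary}\label{cor:SS}
A once-punctured torus $X$ has multiplicity at most $2$, and thus satisfies Conjecture~\ref{conj:SS}, in each of the following cases:
\begin{enumerate}[\rm(a)]
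\item some trace of $X$ is not an algebraic integer;
\item $K_X$ is a totally real number field and $X$ is not one of the four tori \eqref{eq:four}.
\end{enumerate}
\end{maincorollary}

Over all totally real number fields together, Conjecture~\ref{conj:SS} is therefore reduced to four tori. Over $\Q$, the method usually gives multiplicity $1$. For positive integers $a,b,c$ with $N=a^2+b^2+c^2$, let $X(a,b,c)$ be the torus defined by the solution $(\frac N{bc},\frac N{ca},\frac N{ab})$ of \eqref{eq:cubic}. Every torus with rational traces is of this form.

\begin{maincorollary}\label{cor:rational}
The torus $X(a,b,c)$ has multiplicity $1$ for a set of triples $(a,b,c)$ of natural density $1$, which contains for instance $(3,7,11)$.
\end{maincorollary}

The second part of Theorem~\ref{thm:tori} comes from a rigidity statement. Recall that simple closed geodesics correspond to primitive vectors of $\Z^2$ up to sign. Given three of them, we can choose representatives $w_1,w_2,w_3$ and positive integers $c_i$ such that $c_1w_1+c_2w_2+c_3w_3=0$. Let $\ell_i$ be the length of $w_i$, seen as a function on Teichm\"uller space.

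\begin{maintheorem}\label{thm:coordinates}
For any three distinct simple closed geodesics, the map
\[
\Psi=\frac{(c_1\ell_1,\,c_2\ell_2,\,c_3\ell_3)}{c_1\ell_1+c_2\ell_2+c_3\ell_3}
\]
is a diffeomorphism from the Teichm\"uller space of the once-punctured torus onto the open triangle $\Delta=\{y\in\R^3\colon y_1+y_2+y_3=1,\ \max_i y_i<\frac12\}$. The same is true for one-holed tori with a fixed boundary length.
\end{maintheorem}

For the $q$-analogs, we prove the following.

\begin{maintheorem}\label{thm:q}
The map $w\mapsto P_w(\gamma)$ is injective on Christoffel words if
\begin{enumerate}[\rm(a)]
\item $\gamma>0$ is not an algebraic integer, or
\item $\gamma>0$ is algebraic, different from $1$, and conjugate to $1/\gamma$ over $\Q$, or
\item $\gamma$ is a root of unity of order at least $6$.
\end{enumerate}
The map $w\mapsto m_w(\gamma)$ is injective on Christoffel words if $\gamma>0$ is not an algebraic unit.
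\end{maintheorem}

At roots of unity of order $2$, $3$, $4$ or $5$, the monoid generated by $\mu_\gamma(\a)$ and $\mu_\gamma(\b)$ is finite \cite{LLS}, so injectivity fails. Thus $\gamma=1$ is the only root of unity left undecided for $P_w$, and the only positive rational number left undecided for $m_w$.

The idea common to the proofs is that an equality of traces is an algebraic relation, so it can be read at every place of the trace field. The given real place provides a strictly convex norm, due to McShane and Rivin \cite{MR}. Strict convexity alone allows many lattice points on a level curve, but a second place cuts their number down to two. At a valuation where some trace is large, the traces grow like the absolute value of a linear form, as in the theory of Morgan and Shalen \cite{MS}. At another real place, we get another torus, and Theorem~\ref{thm:coordinates} applies. The local part of that theorem is a strict form of Thurston's convexity theorem for the differentials of the logarithms of lengths \cite{Thu}, and we prove it with a matrix version of his stretch maps. Length ratios of suitably chosen curves were used as coordinates in \cite{MP,DV}; here the three curves are arbitrary.

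Section~\ref{sec:maps} recalls Markoff maps and their norms. Theorem~\ref{thm:coordinates} is proved in Section~\ref{sec:coordinates}, Theorem~\ref{thm:tori} and its corollaries in Section~\ref{sec:proof-tori}, and Theorem~\ref{thm:q} in Section~\ref{sec:proof-q}. Section~\ref{sec:conclusion} gives examples and describes the cases that remain open.

\section{Markoff maps}\label{sec:maps}

\subsection{Definition}

A \emph{slope} is a primitive vector of $\Z^2$ considered up to sign. The standard basis is denoted $(e_1,e_2)$.

\begin{definition}[\cite{Bow}]
A \emph{Markoff map} is a function $x$ from the slopes to a field such that
\[
x(u+v)+x(u-v)=x(u)x(v)\qquad\text{for every basis $(u,v)$ of $\Z^2$.}
\]
\end{definition}

We use the following standard facts \cite{Bow,Gol}. The sets of slopes $\{u,v,u+v\}$ are the triangles of the Farey tessellation, whose dual graph is a tree. Hence the values of $x$ on one triangle can be chosen freely, and all other values are integer polynomials in these three. The \emph{level}
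\[
\kappa=x(u)^2+x(v)^2+x(u+v)^2-x(u)x(v)x(u+v)
\]
does not depend on the basis, so $x(u+v)$ and $x(u-v)$ are the two roots of
\begin{equation}\label{eq:quadratic}
T^2-x(u)x(v)\,T+x(u)^2+x(v)^2-\kappa.
\end{equation}

The map $w\mapsto(|w|_\a,|w|_\b)$ is a bijection from the Christoffel words to the primitive vectors with nonnegative coordinates, and it sends Christoffel pairs to bases \cite{Reu}. Suppose that $U,V\in\SL_2$ and that $U$, $V$, $UV$ have traces $x(u)$, $x(v)$, $x(u+v)$. By the Cayley--Hamilton theorem, $x(\pm mu+nv)$ is then the trace of the product obtained from the Christoffel word of $(m,n)$ by substituting $U^{\pm1}$ for $\a$ and $V$ for $\b$.

\subsection{Positive Markoff maps}

For $\kappa\le0$, let $\Tcal_\kappa$ be the set of real Markoff maps of level $\kappa$ that are positive on one triangle. By \eqref{eq:quadratic}, such a map is positive everywhere. Its values $a,b,c$ on any triangle satisfy $abc\ge a^2+b^2+c^2>2bc$, so all values exceed $2$. In particular, the values on $e_1,e_2,e_1+e_2$ identify $\Tcal_\kappa$ with a closed subset of $\R^3$. We define $g(w)>0$ by
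\[
x(w)=2\cosh g(w).
\]
The set $\Tcal_0$ is the Teichm\"uller space of the once-punctured torus, and $2g(w)$ is the length of the simple closed geodesic of slope $w$. For $\kappa=2-2\cosh(L/2)<0$, the same holds for one-holed tori with boundary length $L$ \cite{Gol}.

Let $x\in\Tcal_\kappa$, let $(s,v)$ be a basis, and put $\lambda=e^{g(s)}$. The sequence $x(v+ks)$ satisfies a linear recurrence with characteristic roots $\lambda^{\pm1}$. Solving it and computing the level gives
\begin{equation}\label{eq:twist}
x(v+ks)=A\lambda^k+B\lambda^{-k}\quad(k\in\Z),
\qquad\text{where}\qquad
AB=\frac{x(s)^2-\kappa}{x(s)^2-4}>1.
\end{equation}
Both $A$ and $B$ are positive, since $A+B>0$. The numbers
\begin{equation}\label{eq:FN}
h=g(s)\qquad\text{and}\qquad\tau=\tfrac12\log(A/B)
\end{equation}
are analytic functions of the values of $x$, and by \eqref{eq:twist} the converse is true as well. They can be chosen freely, so they identify $\Tcal_\kappa$ with $(0,\infty)\times\R$. All bases give the same smooth structure.

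\subsection{The norm of a positive Markoff map}

Fix $x\in\Tcal_\kappa$ and extend $g$ to $\Q^2$ by $g(rw)=|r|g(w)$. The next lemma is due to McShane and Rivin \cite{MR} when $\kappa=0$; see \cite{OS} for other levels. We include a short proof.

\begin{lemma}\label{lem:convex}
If $w,w'\in\Q^2$ are linearly independent, then $g(w+w')<g(w)+g(w')$.
\end{lemma}

\begin{proof}
List in cyclic order the primitive vectors $s_i$ of a square $[-R,R]^2$, with $R$ so large that $w$, $w'$ and $w+w'$ are positive multiples of some of them. Consecutive vectors form a basis, so $s_{i-1}+s_{i+1}=n_is_i$ with $n_i\in\Z$. Apply \eqref{eq:twist} to the basis $(s_i,s_{i+1})$. Since $AB>1$, we have
\[
x(s_{i+1})=A+B>A+A^{-1}
\quad\text{and}\quad
x(s_{i-1})=A\lambda^{-n_i}+B\lambda^{n_i}>(B\lambda^{n_i})^{-1}+B\lambda^{n_i}.
\]
Therefore $g(s_{i+1})+g(s_{i-1})>\log A+\log(B\lambda^{n_i})>n_ig(s_i)$.

Let $G$ be the function that agrees with $g$ on the $s_i$ and is linear on the cones between them. The last inequality says that the slope of $G$ along a line increases strictly each time the line crosses a ray $\R_{>0}s_i$. The segment $[w,w']$ crosses such a ray at its midpoint, so $G(w+w')<G(w)+G(w')$. At these three vectors, $G$ equals $g$.
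\end{proof}

\begin{lemma}\label{lem:hexagon}
Let $f_1,f_2,f_3\in\Z^2$ be pairwise independent vectors with sum $0$, and let $\|\cdot\|$ be the norm whose unit ball is the hexagon with vertices $\pm f_i$. Put $S=\sum_ig(f_i)$. If $g(f_i)\le(\frac12-\varepsilon)S$ for each $i$, then
\[
\varepsilon S\|w\|\le g(w)\le S\|w\|\qquad\text{for every }w\in\Q^2.
\]
\end{lemma}

\begin{proof}
We can write $w=\alpha f_i-\beta f_j$ with $\{i,j,k\}=\{1,2,3\}$, $\alpha,\beta\ge0$ and $\alpha+\beta=\|w\|$. The upper bound follows from the triangle inequality. For the lower bound, apply it to
\[
(\alpha+\beta)f_i=w-\beta f_k\qquad\text{and}\qquad(\alpha+\beta)f_j=-w-\alpha f_k
\]
and add. This gives $2g(w)\ge(\alpha+\beta)(S-2g(f_k))\ge2\varepsilon S\|w\|$.
\end{proof}

By Lemma~\ref{lem:convex}, the hypothesis of Lemma~\ref{lem:hexagon} always holds for some $\varepsilon>0$. Hence only finitely many slopes have their value below a given bound, and the classical descent applies.

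\begin{lemma}\label{lem:reduced}
There is a triangle on which the values $a\le b\le c$ of $x$ satisfy
\[
c\le ab/2,\qquad(a-2)b^2\le a^2-\kappa\qquad\text{and}\qquad a\le3-\kappa.
\]
\end{lemma}

\begin{proof}
Choose a triangle with minimal sum of values. Then $c\le ab-c$. The polynomial $T^2-abT+a^2+b^2-\kappa$ decreases for $T\le ab/2$ and vanishes at $c$, so it is nonnegative at $b$. This is the second inequality. As $b\ge a>2$, it implies $a^2(a-3)\le-\kappa$, and the third one follows.
\end{proof}

\section{Three length ratios are coordinates}\label{sec:coordinates}

In this section, $\kappa\le0$ is fixed. We first show that any simple closed geodesic can be made to grow strictly faster than all the others.

\begin{lemma}\label{lem:stretch}
For every $x\in\Tcal_\kappa$ and every slope $s$, there is a tangent vector to $\Tcal_\kappa$ at $x$ along which the derivative of $\log g(s)$ is $1$ and the derivative of $\log g(w)$ is less than $1$ for every slope $w\ne s$.
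\end{lemma}

\begin{proof}
Complete $s$ to a basis $(s,v)$, and let $(h,\tau)$ be the coordinates \eqref{eq:FN} of $x$. Put
\[
p(h)=\frac{\sqrt{1-\kappa/4}}{\sinh h}\qquad\text{and}\qquad r(h)=\sqrt{1+p(h)^2},
\]
so that $AB=r(h)^2$ in \eqref{eq:twist}. The matrices
\[
U=\begin{pmatrix}e^h&0\\0&e^{-h}\end{pmatrix}
\quad\text{and}\quad
V=\begin{pmatrix}r(h)e^{\tau}&p(h)\\p(h)&r(h)e^{-\tau}\end{pmatrix}
\]
have determinant $1$, and $U$, $V$, $UV$ have traces $x(s)$, $x(v)$, $x(s+v)$. For $\theta\ge1$, let $g_\theta$, $U_\theta$ and $V_\theta$ be the corresponding objects at the point $(\theta h,\theta\tau)$. Then $g_\theta(s)=\theta g(s)$.

The entries of $U_\theta^{\pm1}$ are the $\theta$-th powers of those of $U^{\pm1}$. The entries of $V_\theta$ are at most $\eta(\theta)$ times the $\theta$-th powers of those of $V$, where
\[
\eta(\theta)=\max\left\{\frac{r(\theta h)}{r(h)^\theta},\ \frac{p(\theta h)}{p(h)^\theta}\right\}.
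\]
We have $\eta(1)=1$, and the right derivative of $\log\eta$ at $1$ is the larger of
\[
\frac{hr'(h)}{r(h)}-\log r(h)\qquad\text{and}\qquad-h\coth h-\log p(h).
\]
The first number is negative because $r$ is decreasing and greater than $1$. The second is negative because $-\log p(h)\le\log\sinh h<h<h\coth h$.

Now let $w\ne s$ be a slope, and write $w=ms+nv$ with $n\ge1$. Then $x(w)=\tr W$, where $W$ is a product of $n$ factors $V$ and $|m|$ factors $U^{\pm1}$. The trace of $W^k$ is a sum of products of nonnegative entries, each product containing $nk$ entries of $V$. Since $\sum y_i^\theta\le(\sum y_i)^\theta$ for nonnegative numbers $y_i$, we obtain
\[
\tr W_\theta^k\le\eta(\theta)^{nk}\,(\tr W^k)^\theta.
\]
Taking logarithms, dividing by $k$ and letting $k\to\infty$ gives $g_\theta(w)\le\theta g(w)+n\log\eta(\theta)$. Equality holds at $\theta=1$, so the derivative of $g_\theta(w)$ at $\theta=1$ is less than $g(w)$.
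\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coordinates}]
Put $f_i=c_iw_i$ and $S=\sum_ig(f_i)$, so that $\Psi=(g(f_1),g(f_2),g(f_3))/S$. By Lemma~\ref{lem:convex}, $\Psi$ maps $\Tcal_\kappa$ into $\Delta$.

Firstly, $\Psi$ is a local diffeomorphism. Indeed, let $D_i$ be the differential of $\log g(w_i)$ at a point of $\Tcal_\kappa$. If the differential of $\Psi$ were not injective there, then $D_1$, $D_2$, $D_3$ would agree on some nonzero tangent vector. They would lie on an affine line of the cotangent plane, so one of them, say $D_1$, would be a convex combination of the other two. This contradicts Lemma~\ref{lem:stretch} for $s=w_1$.

Secondly, $\Psi$ is proper. Suppose that the three coordinates of $\Psi(x)$ are at most $\frac12-\varepsilon$. By Lemma~\ref{lem:reduced}, some slope $w$ has $x(w)\le3-\kappa$. The lower bound of Lemma~\ref{lem:hexagon}, applied to this nonzero integer vector, bounds $S$ in terms of $\varepsilon$, $\kappa$ and the $f_i$. The upper bound then bounds $x(e_1)$, $x(e_2)$ and $x(e_1+e_2)$. Since $\Tcal_\kappa$ is closed in $\R^3$, the preimage of a compact subset of $\Delta$ is compact.

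A proper local diffeomorphism onto a connected manifold is a covering map. As $\Tcal_\kappa$ is connected and $\Delta$ is simply connected, $\Psi$ is a diffeomorphism.
\end{proof}

\section{Proof of Theorem~\ref{thm:tori}}\label{sec:proof-tori}

We prove the following two propositions, which also cover one-holed tori. In both, $x\in\Tcal_\kappa$ takes the same value on three distinct slopes $w_1,w_2,w_3$, and $K$ is the field generated by the values of $x$.

\begin{proposition}\label{prop:integral}
Every value of $x$ is integral over $\Z[\kappa]$.
\end{proposition}

\begin{proposition}\label{prop:real}
If $\sigma:K\to\R$ is a field embedding with $\sigma(\kappa)=\kappa$, then $|\sigma(x(w))|=x(w)$ for every slope $w$.
\end{proposition}

The first one relies on a description of Markoff maps over a valued field. Valuations take their values in an arbitrary totally ordered abelian group $\Gamma$.

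\begin{lemma}\label{lem:valuation}
Let $x$ be a Markoff map of level $\kappa$ with nonzero values in a field, and let $\nu$ be a valuation of this field with $\nu(\kappa)\ge0$. Put $n(w)=\max\{0,-\nu(x(w))\}$. There is a homomorphism $\xi:\Z^2\to\Gamma$ such that $n(w)=|\xi(w)|$ for every slope $w$.
\end{lemma}

\begin{proof}
We claim that, for every basis $(u,v)$,
\begin{equation}\label{eq:tropical}
\{n(u+v),\,n(u-v)\}=\{n(u)+n(v),\,|n(u)-n(v)|\}.
\end{equation}
Write $\deg=-\nu$, and let $\Sigma$ and $\Pi$ be the sum and the product of the roots $x(u\pm v)$ of \eqref{eq:quadratic}. If $2\deg\Sigma>\deg\Pi$, the roots have degrees $\deg\Sigma$ and $\deg\Pi-\deg\Sigma$. Otherwise both have degree $\frac12\deg\Pi$. We may assume that $n(u)\ge n(v)$, and there are four cases.
\begin{itemize}
\item If $n(u)=n(v)=0$, then $\Sigma$, $\Pi$ and the two roots have degree at most $0$.
\item If $n(u)=n(v)>0$, then $\deg\Sigma=2n(u)\ge\deg\Pi$. One root has degree $2n(u)$ and the other has degree at most $0$.
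\item If $n(u)>n(v)>0$, then $\deg\Sigma=n(u)+n(v)$ and $\deg\Pi=2n(u)$. The roots have degrees $n(u)\pm n(v)$.
\item If $n(u)>n(v)=0$, then $\deg\Sigma\le n(u)$ and $\deg\Pi=2n(u)$. Both roots have degree $n(u)$.
\end{itemize}
This proves \eqref{eq:tropical}. In particular, we can define $\xi$ by $\xi(e_1)=n(e_1)$ and $\xi(e_2)=\pm n(e_2)$, with the sign chosen so that $|\xi(e_1+e_2)|=n(e_1+e_2)$. The function $|\xi|$ also satisfies \eqref{eq:tropical}, and this rule determines the values on a triangle from those on an adjacent one. Therefore $n=|\xi|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
The integral closure of $\Z[\kappa]$ in $K$ is the intersection of the valuation rings of $K$ containing $\Z[\kappa]$ \cite[Corollary 5.22]{AM}. So if some value of $x$ is not integral, there is a valuation for which the homomorphism $\xi$ of Lemma~\ref{lem:valuation} is nonzero. Its kernel has rank at most $1$, because $\Gamma$ is torsion-free.

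The three elements $|\xi(w_i)|$ are equal. Changing the signs of the $w_i$, we may assume that the $\xi(w_i)$ are equal. The points $w_1,w_2,w_3$ then lie on a line, so one of them is a proper convex combination of the other two, which are linearly independent. By Lemma~\ref{lem:convex}, this contradicts $g(w_1)=g(w_2)=g(w_3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
The function $\sigma\circ x$ is a Markoff map of level $\kappa$ with nonzero real values. Since $\kappa\le0$, the product of its values on $e_1,e_2,e_1+e_2$ is positive. Hence there is a character $\chi:\Z^2\to\{\pm1\}$ such that $x'=\chi\cdot(\sigma\circ x)$ is positive on this triangle. The function $x'$ is again a Markoff map of level $\kappa$, so $x'\in\Tcal_\kappa$ and $x'=|\sigma\circ x|$. Like $x$, it takes the same value on $w_1,w_2,w_3$. Thus $\Psi(x')=\Psi(x)$, and Theorem~\ref{thm:coordinates} gives $x'=x$.
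\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Apply Propositions~\ref{prop:integral} and~\ref{prop:real} with $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SS}]
Case (a) is Theorem~\ref{thm:tori}(i). For (b), suppose that $K_X$ is totally real and that $X$ has multiplicity at least $3$. By Theorem~\ref{thm:tori}, the square of each trace is an algebraic integer fixed by all embeddings of $K_X$, so it lies in $\Z$. It remains to recover the list \eqref{eq:four}.

Let $a\le b\le c$ be as in Lemma~\ref{lem:reduced}. Then $2<a\le3$ and $b^2\le a^2/(a-2)$. Also $D=a^2b^2-4a^2-4b^2\ge0$, since $D$ is the discriminant of \eqref{eq:quadratic}. This leaves for $(a^2,b^2)$ the pairs
\[
(5,20),\ (5,21),\ (6,12),\ (6,13),\ (7,10),\ (8,8),\ (8,9),\ (9,9).
\]
The number $a^2b^2D=(a^2b^2-2abc)^2$ is the square of an integer, because $abc=a^2+b^2+c^2\in\Z$. For the eight pairs it equals $0$, $105$, $0$, $156$, $140$, $0$, $288$ and $729$. Four pairs remain, and with $c\le ab/2$ they give \eqref{eq:four}.
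\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Let $x$ be the Markoff map with values $\frac N{bc},\frac N{ca},\frac N{ab}$ on $e_1,e_2,e_1+e_2$. Suppose that a prime $p\equiv3\pmod4$ divides $a$ but not $bc$. Then $p$ does not divide $N$. For the $p$-adic valuation, the homomorphism $\xi$ of Lemma~\ref{lem:valuation} is nonzero and vanishes at $e_1$. Hence $x(i,j)$ determines $|j|$. In the same way, such a prime for $b$ shows that $x(i,j)$ determines $|i|$, and such a prime for $c$ shows that it determines $|i-j|$. These three numbers determine the slope $\pm(i,j)$. So the multiplicity is $1$ when the three primes exist, as they do for $(3,7,11)$.

The triples for which $p$ divides $a$ but not $bc$ have density $(p-1)^2/p^3$. These conditions are independent for distinct primes, and the sum of their densities over $p\equiv3\pmod4$ diverges. Therefore the triples with no suitable prime for $a$ have density $0$, and likewise for $b$ and $c$.
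\end{proof}

\section{Proof of Theorem~\ref{thm:q}}\label{sec:proof-q}

We identify a Christoffel word with its vector $(|w|_\a,|w|_\b)$. The matrices $M(w)=q^{-d(w)}\mu_q(w)$ have determinant $1$. Their traces $x(w)=\tr M(w)$ are the values of a Markoff map, and with $t=q+1+q^{-1}$ one computes
\[
x(e_1)=x(e_2-e_1)=t,\qquad x(e_2)=t^2-t,\qquad\kappa=t^2(3-t).
\]
Thus $m_w(q)=x(w)/t$. For every Christoffel pair $(u,v)$, the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:CH}
M(uuv)=x(u)M(uv)-M(v)\qquad\text{and}\qquad M(uvv)=x(v)M(uv)-M(u).
\end{equation}
Taking traces, we see by induction that $x(w)$ is a monic polynomial of degree $d(w)$ in $\Z[t]$, and that
\begin{equation}\label{eq:growth}
x(uv)\ge x(u),\,x(v)\ge t\quad\text{and}\quad x(v-u)\ge t\qquad\text{whenever }t\ge2.
\end{equation}
Here $v-u$ is a difference of vectors. If $q>0$, then $t\ge3$ and $x\in\Tcal_\kappa$.

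Theorem~\ref{thm:q} rests on two propositions.

\begin{proposition}\label{prop:fixed-sum}
Let $u,v$ be Christoffel words with $d(u)=d(v)$ and $|u|_\a>|v|_\a$. For every $q>0$, we have $x(u)>x(v)$ and $P_u(q)>P_v(q)$.
\end{proposition}

\begin{proposition}\label{prop:cone}
For every real $t\ge2$, there are pairwise non-proportional vectors $(\alpha_w,\beta_w)\in\R_{\ge0}^2$, indexed by the Christoffel words, such that
\[
P_w(q)=q^{d(w)}\left(\alpha_w\,\frac1q+\beta_w\,\frac{1+q}{q^2}\right)
\]
for every complex number $q$ with $q+1+q^{-1}=t$.
\end{proposition}

At $q=1$, Proposition~\ref{prop:fixed-sum} is the fixed sum conjecture of Aigner, which is known \cite{LLRS,McS,Gas}. The proof of the next lemma follows the convexity argument of \cite{McS,Gas}.

\begin{lemma}\label{lem:gap}
Under the hypotheses of Proposition~\ref{prop:fixed-sum},
\[
\frac{x(u)}{x(v)}>1+\frac2{3(t+5)}.
\]
\end{lemma}

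\begin{proof}
Apply \eqref{eq:twist} to the basis $(e_2,e_1)$, so that $x(e_1+ke_2)=A\lambda^k+B\lambda^{-k}$ with $\lambda=e^{g(e_2)}$. From $x(e_1-e_2)=x(e_1)$ we get $A=\lambda B$. Moreover,
\[
AB=\frac{(t^2-t)^2-t^2(3-t)}{(t^2-t)^2-4}=1+\frac{t-2}{t^2-t+2}\ge1+\frac1{t+5},
\]
where the inequality uses $t\ge3$.

The function $\phi(y)=g(e_2+y(2e_1-e_2))$ is convex on $\Q$ by Lemma~\ref{lem:convex}. Taking $y=1/(2k+1)$, we find that its right derivative at $0$ is
\[
\lim_{k\to\infty}\bigl(2g(e_1+ke_2)-(2k+1)g(e_2)\bigr)=2\log A-\log\lambda=\log(AB).
\]
If $d(w)=d$, then $g(w)=\frac d2\,\phi(|w|_\a/d)$. Since $|u|_\a-|v|_\a$ is a positive even integer, convexity gives $\delta:=g(u)-g(v)\ge\log(AB)$. Finally, $x(v)\ge3$ implies $\tanh g(v)\ge\sqrt5/3>2/3$, so
\[
\frac{x(u)}{x(v)}=\cosh\delta+\tanh g(v)\sinh\delta\ge1+(e^\delta-1)\tanh g(v)>1+\frac2{3(t+5)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed-sum}]
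The first inequality is contained in Lemma~\ref{lem:gap}. For the second, we use the identity
\[
\tr\mu_q(w)=(1+q+q^2)\bigl(q\,\mu_q(w)_{12}+(1-q)\,\mu_q(w)_{22}\bigr),
\]
which refines the divisibility found in \cite{LM}; see also \cite{EJMO}. It is checked directly for $\a$, $\b$ and $\a\b$. Being linear in the matrix, it extends to all Christoffel words by \eqref{eq:CH}.

The letters are the only Christoffel words with $d\le2$, so $u$ and $v$ are not letters. Each of them has the form $w=\a w'$ with $w'$ nonempty. Put $z_w=\mu_q(w')_{22}/\mu_q(w')_{12}$. The identity becomes
\begin{equation}\label{eq:entry-trace}
q^{d(w)}x(w)=qt\,P_w(q)\,C(z_w),\qquad\text{where}\qquad C(z)=\frac{z+q+q^3}{z+q+q^2}.
\end{equation}
In both $\mu_q(\a)$ and $\mu_q(\b)$, each entry of the first row lies between $1$ and $1+q+q^2$ times the entry below it. The same is then true of $\mu_q(w')$, so $(1+q+q^2)^{-1}\le z_w\le1$. By \eqref{eq:entry-trace} and Lemma~\ref{lem:gap}, it suffices to show that
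\begin{equation}\label{eq:C}
\frac{C(z_u)}{C(z_v)}\le1+\frac2{3(t+5)}=1+\frac{2q}{3(1+6q+q^2)}.
\end{equation}

Assume first that $q\le1$. Then $C$ is nondecreasing and $1-q\le z_w\le1$. Using $1+q+q^2\ge3q$ and $q(1-q)\le\frac14$, we obtain
\[
\frac{C(z_u)}{C(z_v)}\le\frac{C(1)}{C(1-q)}=1+\frac{q^3(1-q)}{(1+q+q^2)(1+q^3)}\le1+\frac q{12},
\]
which implies \eqref{eq:C} since $1+6q+q^2\le8$.

Assume now that $q=1+p$ with $p\ge0$. Then $C$ is nonincreasing, so
\[
\frac{C(z_u)}{C(z_v)}\le\frac{C(0)}{C(1)}=1+\frac{q(q-1)}{(1+q)(1+q+q^3)}.
\]
This implies \eqref{eq:C}, because
\[
2(1+q)(1+q+q^3)-3(q-1)(1+6q+q^2)=12-2p-4p^2+7p^3+2p^4
\]
is positive both for $0\le p\le1$ and for $p\ge1$.
\end{proof}

The proof of Proposition~\ref{prop:cone} uses a weighted mediant rule, similar to the rule for Markoff fractions in \cite{Spr}.

\begin{lemma}\label{lem:mediant}
Put $E(w)=M(w)_{12}=q^{-d(w)}P_w(q)$. For every Christoffel pair $(u,v)$,
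\[
x(v-u)\,E(uv)=x(u)E(u)+x(v)E(v).
\]
\end{lemma}

\begin{proof}
For the pair $(\a,\b)$, this follows from $E(\a)=q^{-1}$, $E(\b)=q^{-2}(1+q)$ and $E(\a\b)=q^{-3}(1+q+2q^2+q^3)$. Suppose that it holds for $(u,v)$. From \eqref{eq:CH} and $x(u)x(v)=x(uv)+x(v-u)$, we get
\begin{align*}
x(v)E(uuv)&=x(u)x(v)E(uv)-x(v)E(v)=x(u)E(u)+x(uv)E(uv),\\
x(u)E(uvv)&=x(u)x(v)E(uv)-x(u)E(u)=x(uv)E(uv)+x(v)E(v).
\end{align*}
These are the identities for $(u,uv)$ and $(uv,v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Give the vectors $(1,0)$ and $(0,1)$ to the letters $\a$ and $\b$, and define the other vectors by the rule of Lemma~\ref{lem:mediant}. They depend only on $t$, and $E(w)=\alpha_wE(\a)+\beta_wE(\b)$. By \eqref{eq:growth}, the coefficients of the rule are positive. So, by induction, the vectors of $u$ and $v$ are independent and the vector of $uv$ lies in the open cone they span. It cuts this cone into the two disjoint open cones of $(u,uv)$ and $(uv,v)$. Hence no ray is obtained twice.
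\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
(a) By induction on the length of an arbitrary word $w$, the entry $\mu_q(w)_{11}$ is monic of degree $2d(w)$ and $\mu_q(w)_{12}$ has degree at most $2d(w)-2$. It follows that $P_{w\b}=(1+q)\mu_q(w)_{11}+\mu_q(w)_{12}$ is monic of degree $2d(w\b)-3$. Every Christoffel word other than $\a$ ends with $\b$, and $P_\a=1$. Hence $\pm(P_u-P_v)$ is a monic integer polynomial when $d(u)\ne d(v)$.

Suppose that $P_u(\gamma)=P_v(\gamma)$. Since $\gamma$ is not an algebraic integer, we have $d(u)=d(v)$. Proposition~\ref{prop:fixed-sum} then gives $|u|_\a=|v|_\a$, so $u=v$.

(b) If $P_u(\gamma)=P_v(\gamma)$, then also $P_u(1/\gamma)=P_v(1/\gamma)$. The numbers $\gamma$ and $1/\gamma$ have the same $t$, so Proposition~\ref{prop:cone} gives
\[
\frac{P_w(\gamma)}{P_w(1/\gamma)}
=\gamma^{2d(w)-2}\,\frac{\alpha_w+\beta_w(1+\gamma)/\gamma}{\alpha_w+\beta_w(1+\gamma)}
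=\gamma^{2d(w)-2-\theta_w},
\]
where $\theta_w\in[0,1]$ is a strictly increasing function of $\beta_w/\alpha_w\in[0,\infty]$. Thus $2d(u)-\theta_u=2d(v)-\theta_v$. This forces $\theta_u=\theta_v$, so $u=v$.

(c) Let $n\ge6$ be the order of $\gamma$. Replacing $\gamma$ by a conjugate, we may assume that $\gamma=e^{i\varphi}$ with $\varphi=2\pi/n$. Then $t=1+2\cos\varphi\ge2$, and Proposition~\ref{prop:cone} reads
\[
\gamma^{-d(w)}P_w(\gamma)=\alpha_w\,e^{-i\varphi}+2\beta_w\cos(\varphi/2)\,e^{-3i\varphi/2}.
\]
These numbers are nonzero, and their arguments are distinct elements of $[-3\varphi/2,-\varphi]$. If $P_u(\gamma)=P_v(\gamma)$, the two arguments differ by a multiple of $\varphi$, so they are equal and $u=v$. For $n=6$, this is the argument of \cite{LLS}.

Finally, let $\gamma>0$ and suppose that $m_u(\gamma)=m_v(\gamma)$ with $u\ne v$. By Proposition~\ref{prop:fixed-sum}, $d(u)\ne d(v)$. Then $\pm(x(u)-x(v))$ is monic in $\Z[t]$, so $\gamma+1/\gamma$ is an algebraic integer and $\gamma$ is a unit.
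\end{proof}

\section{Conclusion}\label{sec:conclusion}

For symmetric tori, Theorem~\ref{thm:tori} gives the exact analog of the Markoff Injectivity Conjecture. For $\eta>0$, consider the Markoff map of level $0$ with
\[
x(e_1)=x(e_2)=\eta+\frac2\eta,\qquad x(e_1+e_2)=2+\eta^2,\qquad x(e_1-e_2)=2+\frac4{\eta^2}.
\]
It is invariant under the reflection exchanging $e_1$ and $e_2$, and $\eta=1$ gives the modular torus. Let $\eta$ be a totally real algebraic number with $\eta^2\notin\{1,2,4\}$. If three slopes had the same value, the squares of all values would be integers. Then \eqref{eq:cubic} would make $\eta^2$ and $4/\eta^2$ integers, which is excluded. Also, the two slopes $e_1\pm e_2$ fixed by the reflection have different values. Therefore two slopes have the same value only if they are equal or exchanged by the reflection. For example, when $\eta$ is the golden ratio, the injectivity conjecture holds for the tree of solutions of \eqref{eq:cubic} in $\Z[\eta]$ generated by $(3\eta-2,\,3\eta-2,\,\eta+3)$.

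Coincidences do occur, so our hypotheses cannot simply be dropped. By Theorem~\ref{thm:coordinates}, three given geodesics have the same length on some torus if and only if $c_1,c_2,c_3$ satisfy the strict triangle inequalities, and the marked torus is then unique. On the combinatorial side, the polynomial
\[
P_{\a\a\a\a\b}-P_{\a\b\b\b}=q-q^2-3q^3-8q^4-12q^5-15q^6-15q^7-13q^8-9q^9-4q^{10}-q^{11},
\]
computed in \cite{LL}, has a root in $(0,1)$. McShane and Parlier \cite{MP} showed that the analog of the injectivity conjecture fails on a dense set of maximally symmetric one-holed tori, which amounts to saying that $w\mapsto m_w(\gamma)$ fails to be injective for a dense set of $\gamma>0$. Theorem~\ref{thm:q} shows that all these $\gamma$ are units.

We have not proved Conjecture~\ref{conj:SS} in full. It remains open for the tori satisfying both conclusions of Theorem~\ref{thm:tori}. Apart from the four arithmetic ones, these tori all have a non-real conjugate, for which we have no substitute for Theorem~\ref{thm:coordinates}. Likewise, we do not know whether $w\mapsto P_w(\gamma)$ is injective when $\gamma$ is a positive integer. In the classical case $\gamma=1$ the trace field is $\Q$ and the traces are integers, so there is no second place to use. A positive answer to the following question would extend Theorem~\ref{thm:q}(b) to all algebraic numbers having two positive conjugates.

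\begin{question}
If $u$ and $v$ are distinct Christoffel words, does $P_u-P_v$ have at most one positive root?
\end{question}

\end{document}
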